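\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\mc}{\mathcal}
\newcommand{\Ht}{\mathcal H_\tau}
\newcommand{\Cn}{\mathbf C^n}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

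\begin{document}

\title[The rate function for isoperimetry in 2D percolation]{The large deviation rate function for the isoperimetric constant in 2D percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirsch and Nam found the exponential orders of the large deviation probabilities for the isoperimetric constant of the giant component in planar supercritical percolation, and asked whether a rate function exists.

We prove a full large deviation principle of surface order for every $p\in(1/2,1)$, and we also find the exact rate in the volume order regime. All rates are given by variational formulas. The surface order lower tail is governed by a Legendre transform of Wulff constants. The upper tail is governed by an obstacle problem, in which one seeks the cheapest system of cracks that raises a continuum isoperimetric constant to a given level. Above the oriented percolation threshold, the rate function turns out to be discontinuous at the typical value.
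\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Isoperimetric ratios measure the bottlenecks of a graph. For the giant component of supercritical percolation in a box of side $n$ they are typically of order $1/n$. Benjamini conjectured that they converge after rescaling. This was proved by Biskup, Louidor, Procaccia and Rosenthal \cite{blpr} in the plane and by Gold \cite{gold} in higher dimensions, with a limit given by a Wulff problem.

The corresponding large deviations were proposed as a problem in \cite{blpr}. Hirsch and Nam \cite{hn} studied them for the planar isoperimetric constant $\Phi_n$ defined through open circuits. They showed that an upper deviation of $n\Phi_n$ has probability $e^{-\Theta(n)}$, while a lower deviation has probability $e^{-\Theta(n)}$ or $e^{-\Theta(n^2)}$, depending on its size. The constants in their upper and lower bounds do not match, and they left open the existence of a rate function in each of the three regimes \cite[Section 2.2.1]{hn}. As they point out, there is no submultiplicativity to exploit, and the natural input, a sharp upper tail estimate for the planar chemical distance, was not available.

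In this paper we prove that the rate functions exist, and we identify them. No sharp upper tail estimate for the chemical distance is needed. A circuit has no prescribed endpoints, so it can dodge any small defect, and only macroscopic closed dual paths can make all circuits long. The price of these paths is given by the classical surface tension.

Section \ref{sec:main} states the main result. Sections \ref{sec:perc} and \ref{sec:iso} collect the probabilistic and the geometric tools. The upper tail is treated in Section \ref{sec:up} and the lower tail in Section \ref{sec:low}, where the proof is also concluded. Three technical lemmas are proved in Section \ref{sec:app}.

\section{Main results}\label{sec:main}

Consider Bernoulli bond percolation on $\Z^2$ with a fixed $p\in(1/2,1)$. Let $\theta$ be the probability that the origin $o$ lies in the infinite cluster, and fix $\kappa\in(0,\theta)$. Put $B(n)=[-n,n]^2\cap\Z^2$. Let $\mc E_n$ be the event that one open cluster $\Cn$ of $B(n)$ has at least $\kappa(2n)^2$ vertices and that every other one has at most $(\log n)^5$. We write $\P_n=\P(\,\cdot\mid\mc E_n)$.

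A \emph{circuit} $\g$ is a simple closed lattice path. We denote by $|\g|$ its length, by $\intt\g$ the region it encloses, and by $\vol\g$ the set of lattice points on or inside it. It is \emph{admissible} if it lies in $B(n)$ and $|\vol\g|\le|B(n)|/2$. The isoperimetric constant of \cite{hn} is
\[
\Phi_n=\inf\Big\{\frac{|\g|}{|\Cn\cap\vol\g|}:\ \g\text{ is an admissible open circuit in }\Cn\Big\}.
\]
For a norm $\rho$ on $\R^2$, let $\len_\rho$ be the $\rho$-length, and let $\Iso_\rho$ be the least $\rho$-length of a Jordan curve enclosing unit area. Let $D$ be the chemical distance (the graph distance along open edges) and $\mu$ its time constant, a norm recalled in Section \ref{sec:chem}. Put $\xi=\Iso_\mu$, which exceeds $4$ by \cite[Section 4.1]{hn}. The regimes found in \cite{hn} are separated by
\[
t_0=2\sqrt2,\qquad t_1=\frac{2\sqrt2}{\theta},\qquad t_2=\frac{\xi}{\sqrt2\,\theta}.
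\]
Here $t_2$ is the typical value of $n\Phi_n$, and values below $t_0$ are asymptotically impossible. We now define one cost for each regime.

\smallskip\noindent\emph{Dense regions.} In a square of $m\times m$ vertices, let $N_m$ be the number of vertices that lie on its boundary or are joined to the boundary by an open path. Set
\[
\Lambda_m(s)=m^{-2}\log\E e^{sN_m},\qquad I(\varrho)=\sup_{s\ge0}\big\{s\varrho-\inf_m\Lambda_m(s)\big\},\qquad
V(t)=\frac{16}{t^2}\min_{t_0/t\le\varrho\le1}\frac{I(\varrho)}{\varrho^2}.
\]

\noindent\emph{Short circuits.} For $s>0$, let $\beta_s$ be the norm given on $\Z^2$ by the first formula below, and set
\[
\beta_s(x)=\lim_{k\to\infty}-\frac1k\log\E e^{-sD(o,kx)},\qquad R(u)=\sup_{s>0}\{\Iso_{\beta_s}-su\}.
\]

\noindent\emph{Obstacles.} A dual edge is called closed when the edge it crosses is closed. The surface tension is the norm
\[
\tau(x)=\lim_{k\to\infty}-\frac1k\log\P(o^*\text{ is joined to }o^*+kx\text{ by a closed dual path}),\qquad o^*=(\tfrac12,\tfrac12).
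\]
Let $\Ht$ be the one-dimensional Hausdorff measure of the metric $\tau$. Let $Q=[-1,1]^2$, and let $\mc K$ be the family of finite unions of closed segments. For $K\in\mc K$, define
\begin{align*}
h(K)&=\inf\Big\{\frac{\len_\mu(\la)}{\theta\,|\intt\la|}:\ \la\text{ is a Jordan polygon in }Q^\circ\setminus K,\ |\intt\la|<2\Big\},\\
G(t)&=\inf\{\Ht(K):K\in\mc K,\ h(K)\ge t\}.
\end{align*}
The surface order rate function is
\begin{equation}\label{eq:J}
J(t)=\begin{cases}
\infty&\text{if }t<t_1\text{ or }t=\infty,\\[2pt]
\displaystyle\frac1{\theta t}\min_{4\le u\le\sqrt2\theta t}uR(u)&\text{if }t_1\le t\le t_2,\\[8pt]
\displaystyle\sup_{t'<t}G(t')&\text{if }t_2<t<\infty.
\end{cases}
\end{equation}

\begin{maintheorem}\label{thm}
The following hold for every $p\in(1/2,1)$.

1. Under $\P_n$, the variables $n\Phi_n$ satisfy the large deviation principle on $[0,\infty]$ with speed $n$ and good rate function $J$. That is, for every Borel set $A$,
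\[
-\inf_{A^\circ}J\le\liminf_{n\to\infty}\frac1n\log\P_n(n\Phi_n\in A)\le\limsup_{n\to\infty}\frac1n\log\P_n(n\Phi_n\in A)\le-\inf_{\bar A}J.
\]

2. For every $t\in[t_0,t_1)$,
\[
\lim_{n\to\infty}\frac1{n^2}\log\P_n(n\Phi_n\le t)=-V(t)\in(-\infty,0).
\]

3. On $[t_1,t_2]$ the function $J$ is continuous and strictly decreasing, from $J(t_1)=4\sqrt2\log(1/p)$ to $J(t_2)=0$. For every $t\in[t_1,t_2)$,
\[
\lim_{n\to\infty}\frac1n\log\P_n(n\Phi_n\le t)=-J(t).
\]

4. On $(t_2,\infty)$ the function $J$ is nondecreasing, and $c(t-t_2)\le J(t)\le Ct$ for constants $c,C>0$. At each of its continuity points, hence for all but countably many $t>t_2$,
\[
\lim_{n\to\infty}\frac1n\log\P_n(n\Phi_n\ge t)=-J(t).
\]

5. If $\mu(1,1)>\mu(1,0)$, then $\lim_{t\downarrow t_2}J(t)>0=J(t_2)$. The hypothesis holds whenever $p$ exceeds the critical parameter of oriented bond percolation on $\Z^2$.
\end{maintheorem}

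\begin{remark}[The threshold values]
The theorem of \cite{hn} does not cover $t=t_0$ or $t=t_1$. Part 3 shows that the transition point $t_1$ belongs to the surface order regime. Its rate is the cost of opening the boundary of a square of area $2n^2$.
\end{remark}

\begin{remark}[The jump at the typical value]
Under the hypothesis of part 5, the Wulff shape of area $2$ has room to move inside $Q$. To raise $n\Phi_n$ by any fixed amount one must block all of its translates. The length of crack needed for this does not tend to zero with the size of the deviation.
\end{remark}

\subsection{Related works}

\subsubsection{Density of clusters}
Upper deviations of the density of the infinite cluster are of volume order, and Durrett and Schonmann \cite{ds} obtained their rate function. Our $I$ is a finite-volume analogue, and part 2 uses a block decomposition of the kind found in \cite{ds,hn}.

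\subsubsection{Chemical distance}
Garet and Marchand constructed the time constant \cite{gm04} and proved exponential bounds for both tails \cite{gm07}. The point-to-point lower tail rate comes from Kesten's subadditive argument \cite{kesten}. Verges \cite{verges} extended it to a large deviation principle for the first-passage metric. For the upper tail, Dembin and Nakajima \cite{dn} obtained the rate for small deviations in dimension $d\ge3$, and they explain that in the plane closed walls compete with traps at the endpoints. See also \cite{verges2} for the tail of the distance to infinity. To our knowledge, no rate function was known for $\Phi_n$.

\subsubsection{Subcritical clusters and obstacles}
Estimating a dual cluster through its skeleton and the BK inequality goes back to Alexander, Chayes and Chayes \cite{acc}. The measure $\Ht$ is the rate function for the shape of a subcritical cluster \cite{ks,couronne}; see also \cite{cerf}. The problem defining $G$ resembles the optimal placement of an obstacle for the first Dirichlet eigenvalue \cite{hz}.

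\subsection{Further directions}
We do not prove that $J$ is continuous on $(t_2,\infty)$. At a jump $t>t_2$, if there is one, part 1 only places the exponent of $\P_n(n\Phi_n\ge t)$ between $J(t)$ and $J(t+)$. We also do not know whether $\mu(1,1)>\mu(1,0)$ for all $p$. Our proofs rely on planarity, and higher dimensions remain open.

\subsection{Idea of proof}
We first remove the conditioning. On $\mc E_n$, density fluctuations are negligible at speed $n$. Conversely, $\mc E_n$ can be enforced by opening $o(n/\log n)$ edges that lie on no open circuit. This reduces the problem to a monotone variable $Y_n$, which involves only lengths and areas of circuits.

\subsubsection{Lower bound on the upper tail}
We plant closed dual paths along an obstacle $K$ and show that $Y_n$ is then close to $h(K)$. An intermediate value property of $h$ gives the bound at every prescribed level.

\subsubsection{Upper bound on the upper tail}
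We take Hausdorff limits of the large dual clusters. The largest ones are replaced by segments, and those of intermediate size are enclosed in squares of small total perimeter. If the resulting obstacle is too cheap, a good polygon avoids it. We turn this polygon into an open circuit, and control the detours around the remaining clusters by averaging over parallel curves. This averaging is close in spirit to the use of many disjoint slabs in \cite{dn}.

\subsubsection{Bounds on the lower tail}
The BK inequality and the Wulff inequality for $\beta_s$ give an upper bound for each $s$. A minimax argument produces one convex shape that matches all these bounds simultaneously.

\subsection{Notations}
Throughout, $n$ is large, $L=(\log n)^5$ and $\ell=\lceil(\log n)^2\rceil$. We write $|\cdot|$ for cardinality, area or Euclidean norm. Lengths and distances are Euclidean unless stated otherwise. The constants $c,C>0$ may change from line to line and may depend on $p$. Further dependence is indicated where it matters.

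\section{Properties of 2D supercritical percolation}\label{sec:perc}

We freely use the FKG and BK inequalities and planar duality \cite{grimmett}.

\subsection{Dual clusters}
Closed dual edges form a subcritical percolation. Hence the closed dual cluster of a given vertex has at least $k\ge2$ vertices with probability at most $e^{-ck}$ \cite[Theorem 6.75]{grimmett}. Moreover, by the usual subadditivity argument (see \cite{acc}), dual vertices $x,y$ satisfy
\begin{equation}\label{eq:tau}
e^{-\tau(y-x)-o(|y-x|)}\le\P(x\text{ is joined to }y\text{ by a closed dual path})\le e^{-\tau(y-x)}.
\end{equation}

A \emph{crack} is a component of the graph formed by the duals of the closed edges of $B(n)$. It is \emph{large} if it has at least $\ell$ vertices. Let $S_n$ be the total number of vertices in large cracks.

Each large crack $\Gamma$ is given a \emph{skeleton}, using a fixed rule for all choices. Start with a tree consisting of one vertex of $\Gamma$. As long as some vertex of $\Gamma$ is at graph distance $\ell$ from the tree, attach it by a shortest path in $\Gamma$. At the end, cut these paths at the attachment points. This gives at most $2|\Gamma|/\ell$ edge-disjoint paths, and we replace each by the segment between its ends. The skeleton is connected and lies within Hausdorff distance $2\ell$ of $\Gamma$. Let $T_n$ be the sum of the $\tau$-lengths of all these segments, over all large cracks.

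\begin{lemma}\label{lem:ST}
We have $\P(S_n=0)\to1$. There is $c>0$ such that, for all $M,a>0$,
\[
\P(S_n>Mn)\le2e^{-cMn},\qquad\P(T_n\ge an,\ S_n\le Mn)\le e^{-an+o(n)}.
\]
\end{lemma}

\begin{proof}
The first claim is a union bound. For the second, sum over the sizes of the large cracks and over one vertex of each. For small $c$, the BK inequality gives
\[
\E e^{cS_n}\le\Big(1+\sum_{k\ge\ell}e^{ck}e^{-2ck}\Big)^{Cn^2}\le2.
\]
For the third, there are at most $2Mn/\ell$ segments, so the list of segments takes $e^{O(n/\log n)}$ values. By BK and \eqref{eq:tau}, each list of total $\tau$-length at least $an$ has probability at most $e^{-an}$.
\end{proof}

\subsection{Density of clusters}
Call an open cluster of $B(n)$ \emph{big} if it has more than $L$ vertices. Let $\mc U_n$ be the event that there is at most one big cluster. Define
\[
Y_n=\inf\Big\{\frac{n|\g|}{\theta\,|\intt\g|}:\ \g\text{ is an admissible open circuit}\Big\}.
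\]
The following deterministic lemma is proved in the Appendix.

\begin{lemma}[Joining the big clusters]\label{lem:repair}
Any configuration can be turned into one in $\mc U_n$ by opening at most $CS_n(\log n)^{-3/2}$ edges of $B(n)$, without changing the set of open circuits in $B(n)$.
\end{lemma}

\begin{lemma}\label{lem:density}
For $\e,T>0$ there are events $\mc D_n$ with $\P(\mc D_n^c)\le e^{-n^{4/3}}$ such that, on $\mc D_n\cap\mc U_n$, the event $\mc E_n$ holds and $|\min(n\Phi_n,T)-\min(Y_n,T)|\le\e$.
\end{lemma}

\begin{proof}
Let $Z_x$ be the indicator that $x$ lies in a big cluster. It depends only on the edges within distance $L+1$ of $x$, and $\E Z_x\to\theta$ uniformly over $x$ farther than this from the boundary. Fix a small $\de>0$. Let $\mc D_n$ be the event that the average of $Z_x$ is within $\de$ of $\theta$ in every square of side $\lfloor n^{3/4}\rfloor$ made of such vertices. Split each square into $O(L^2)$ classes of independent variables. Hoeffding's inequality gives
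\[
\P(\mc D_n^c)\le Cn^2L^2\exp(-c\de^2n^{3/2}/L^2)\le e^{-n^{4/3}}.
\]
On $\mc D_n\cap\mc U_n$ the big cluster has density at least $\theta-2\de>\kappa$, so $\mc E_n$ holds.

Comparing a circuit with its bounding rectangle shows that
\begin{equation}\label{eq:diso}
|\g|\ge4\sqrt{|\vol\g|}-4.
\end{equation}
Hence an admissible open circuit for which either ratio is at most $T$ has $cn\le|\g|\le Cn$ and $|\intt\g|\ge cn^2$, with constants depending on $T$. In particular it lies in $\Cn$. Tiling $B(n)$ by squares as above gives
\[
\big||\Cn\cap\vol\g|-\theta|\intt\g|\big|\le\de|\intt\g|+O(n^{7/4}).
\]
The claim follows when $\de$ is small.
\end{proof}

Let $\mc G_n$ be the event that $S_n=0$ and that some cluster of $B(n)$ has at least $\kappa(2n)^2$ vertices. It is increasing, and the three lemmas above show that
\begin{equation}\label{eq:G}
\mc G_n\subseteq\mc E_n,\qquad\P(\mc G_n)\to1.
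\end{equation}

\begin{proposition}[Removal of the conditioning]\label{prop:transfer}
If $Y_n$ satisfies under $\P$ the large deviation principle on $[0,\infty]$ with speed $n$ and rate function $J$, then so does $n\Phi_n$ under $\P_n$.
\end{proposition}

\begin{proof}
The upper bound follows from Lemma \ref{lem:density}, from $\P(\mc E_n)\to1$, and from the lower semicontinuity of $J$ on the compact space $[0,\infty]$.

For the lower bound, let $J(t)<\infty$ and $A_n=\{|Y_n-t|<\e\}$. This event depends only on the set of open circuits. Lemma \ref{lem:repair} therefore maps $A_n\cap\{S_n\le Mn\}$ into $A_n\cap\mc U_n$. Since $p>1/2$, the map does not decrease the probability of a configuration. Each image has at most $(Cn^2)^{CMn(\log n)^{-3/2}}=e^{o(n)}$ preimages. Thus, by Lemmas \ref{lem:ST} and \ref{lem:density},
\[
\P_n(|n\Phi_n-t|<2\e)\ge\P(A_n\cap\mc U_n\cap\mc D_n)\ge e^{-o(n)}\big(\P(A_n)-2e^{-cMn}\big)-e^{-n^{4/3}}.
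\]
It remains to take $M>J(t)/c$.
\end{proof}

\subsection{Chemical distance}\label{sec:chem}
By \cite[Theorem 1.2]{gm07}, the time constant $\mu$ has the following property. For each $\de>0$ there is $c>0$ such that, for all large $|x|$,
\begin{equation}\label{eq:gm}
\P\big(D(o,x)<\infty,\ |D(o,x)-\mu(x)|\ge\de\mu(x)\big)\le e^{-c|x|}.
\end{equation}

Let $\mc O$ be the set of vertices joined by an open path to a vertex at sup-distance $\ell$. For $x\in\Z^2$, let $[x]$ be a nearest vertex of $\mc O$, chosen by a fixed rule, if there is one within distance $\ell$. Otherwise let $[x]=x$. Call $x$ \emph{$\de$-regular} if
\[
D([x],[y])\le(1+\de)\mu(y-x)\quad\text{whenever }\ell/2\le|y-x|_\infty\le2\ell.
\]

\begin{lemma}\label{lem:regular}
For fixed $\de\in(0,1)$, the probability that more than $n^{3/2}$ vertices of $B(n)$ are not $\de$-regular is at most $e^{-n^{5/4}}$.
\end{lemma}

\begin{proof}
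Fix a small $\de'>0$. By duality and exponential decay, the following holds outside an event of probability $e^{-c\ell}$: within distance $5\ell$ of $x$, the set $\mc O$ agrees with the infinite cluster, and every vertex is within $\de'\ell$ of that cluster. Together with \eqref{eq:gm} and a union bound, this shows that $x$ is irregular with probability at most $e^{-c\ell}$.

Regularity depends only on the edges within distance $C\ell$ of $x$. Among $n^{3/2}$ vertices we can thus select $k\ge cn^{3/2}/\ell^2$ whose regularity events are independent. The probability in question is at most $(|B(n)|e^{-c\ell})^k\le e^{-k}$.
\end{proof}

We turn to short paths. The variables $e^{-sD(x,y)}$ are increasing. By FKG, the function $-\log\E e^{-sD(o,x)}$ is subadditive in $x$. Hence $\beta_s$ exists, extends to a norm with the symmetries of $\Z^2$, and satisfies
\begin{equation}\label{eq:beta}
\E e^{-sD(o,x)}\le e^{-\beta_s(x)},\qquad s|x|_1\le\beta_s(x)\le(s+\log(1/p))|x|_1.
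\end{equation}
For the same reason, for $l\ge|x|_1$ the limit
\[
r(x,l)=\lim_{k\to\infty}-\frac1k\log\P(D(o,kx)\le kl)
\]
exists, is finite, and equals the infimum over $k$. It is convex and nonincreasing in $l$. It is homogeneous in $(x,l)$, so it extends to rational $x$. Furthermore,
\begin{equation}\label{eq:legendre}
\beta_s(x)=\inf_{l\ge|x|_1}\{r(x,l)+sl\}.
\end{equation}
Indeed, ``$\le$'' is Markov's inequality. For ``$\ge$'', use that for every constant $A$,
\[
\E e^{-sD(o,kx)}\le\sum_{k|x|_1\le j\le Ak}e^{-sj-kr(x,j/k)}+e^{-sAk}.
\]
In particular, $\beta_s(x)$ is concave in $s$.

\section{Isoperimetric inequality}\label{sec:iso}

\subsection{Isoperimetry in $\R^2$}
Let $\rho$ be a norm with the symmetries of $\Z^2$, and let
\[
W_\rho=\{y:x\cdot y\le\rho(x)\text{ for all }x\}.
\]
By Wulff's theorem \cite{taylor}, a dilate of $\partial W_\rho$ attains $\Iso_\rho$, and $\Iso_\rho=2|W_\rho|^{1/2}$. The set $W_\rho$ lies in $\rho(1,0)Q$. It contains the $\ell^1$-ball of radius $\rho(1,0)$, and it is strictly larger than this ball if $\rho(1,1)>\rho(1,0)$. Consequently, as in \cite{blpr,hn},
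\begin{equation}\label{eq:fit}
\text{the dilate of $W_\rho$ of area $2$ lies in $Q$, and it lies in $Q^\circ$ if $\rho(1,1)>\rho(1,0)$.}
\end{equation}
In particular $h(\varnothing)=t_2$.

A \emph{loop} is a closed rectifiable curve, not necessarily simple. Following \cite{blpr}, we measure the region it encloses by the set $\odd\la$ of points off $\la$ with odd winding number. We put
\[
q(\la)=\frac{\len_\mu(\la)}{\theta\,|\odd\la|}.
\]
Three elementary facts will be used repeatedly.
\begin{itemize}
\item[(F1)] If a loop is within uniform distance $r$ of a loop $\la$, their odd sets agree outside the $r$-neighbourhood of $\la$. This neighbourhood has area at most $Cr(\len\la+r)$.
\item[(F2)] Let $E$ be a bounded polygonal region, lying on exactly one side of each boundary segment. Then $\partial E$ is a plane graph with even degrees. It therefore splits into Jordan polygons without common segments, whose interiors add up to $E$ modulo $2$, up to a null set. One of these polygons has $q\le\len_\mu(\partial E)/(\theta|E|)$.
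\item[(F3)] By (F2) and subadditivity of the square root, every polygonal loop satisfies $\len_\rho\la\ge\Iso_\rho|\odd\la|^{1/2}$. Hence, if $|\odd\la|\le3$ and $\len\la\le T|\odd\la|$, then $\len\la\le C$, $|\odd\la|\ge c$ and $\diam\la\ge c$, with constants depending on $T$.
\end{itemize}
A polygonal loop is \emph{generic} if no two of its sides share a segment.

\begin{lemma}[Inner parallel sets]\label{lem:erode}
Let $\la$ be a generic polygonal loop with $N$ sides. For $r>0$, let $E_r=\{x\in\odd\la:\dist_\infty(x,\la)>r\}$. Then $\partial E_r$ consists of a number of segments bounded in terms of $N$, and
\[
\len_\mu(\partial E_r)\le\len_\mu(\la)+CNr,\qquad|E_r|\ge|\odd\la|-Cr(\len\la+r).
\]
Moreover, a Jordan curve contained in $\odd\la$ has its interior in $\odd\la$.
\end{lemma}

\begin{proof}
The set $\partial E_r$ lies in the union of the boundaries of the convex polygons $e+rQ$, where $e$ runs over the sides of $\la$. This bounds the number of segments. The boundary of $e+rQ$ consists of two translates $e\pm rv$, where $v$ is a corner of $Q$ not parallel to $e$, and of further pieces of total length $8r$.

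Let $z\in e$ and $z+rv\in\partial E_r$. Then the half-open segment $(z,z+rv]$ misses $\la$, so the points just beside $z$ in direction $v$ are odd. Apart from finitely many $z$, exactly one of the two sides of $e$ at $z$ is odd. So at most one of the points $z\pm rv$ lies in $\partial E_r$, which proves the length bound. The area bound follows from (F1). The last claim holds because the complement of $\odd\la$ is connected and unbounded.
\end{proof}

Perturb a polygonal loop to a generic one, apply Lemma \ref{lem:erode} and (F2), and let $r\downarrow0$. This shows that the curves in the definition of $h$ need not be simple:
\begin{equation}\label{eq:loops}
h(K)\le q(\la)\quad\text{for every polygonal loop }\la\subset Q^\circ\setminus K\text{ with }|\odd\la|<2.
\end{equation}

\subsection{Isoperimetry with obstacles}
Let $\Sigma$ be a finite list of segments. An \emph{$\eta$-copy} of $\Sigma$ is obtained by replacing each segment by a polygonal path within uniform distance $\eta$ of it, in such a way that common endpoints remain common endpoints. In particular $\Sigma$ is a copy of itself. The next two lemmas are proved in the Appendix.

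\begin{lemma}[Pushing loops off an obstacle]\label{lem:push}
Let $K$ be a compact set with finitely many components and $\Ht(K)<\infty$, and let $\e\in(0,1/2)$. There are
\begin{itemize}
\item a finite list $\Sigma$ of segments in the $\e$-neighbourhood of $K$, of total $\tau$-length at most $\Ht(K)+\e$,
\item an $\e$-Lipschitz map $F:\R^2\to\R^2$ with $|F|\le\e$, and a number $\eta\in(0,\e)$,
\end{itemize}
with the following property. Let $\la$ be a loop of diameter at least $\e$ that avoids some $\eta$-copy of $\Sigma$. Then there is a loop $\la'$ at distance at least $\eta$ from $K$ such that $\la'(u)=\la(u)\pm F(\la(u))$ for every $u$, with a sign depending on $u$, and
\[
\len(\la'-\la)\le\e\len(\la).
\]
\end{lemma}

\begin{lemma}[Intermediate values]\label{lem:ivt}
Let $K\in\mc K$, $t_2\le t<h(K)$ and $\e>0$. Then there is $K^*\in\mc K$ with $h(K^*)=t$ and $\Ht(K^*)\le\Ht(K)+\e$.
\end{lemma}

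\subsection{Properties of the rate function}

\begin{lemma}\label{lem:J}
The function $J$ is lower semicontinuous on $[0,\infty]$ and has the properties listed in parts 3--5 of Theorem \ref{thm}. For $0<t\le t_2$,
\begin{equation}\label{eq:Ja}
J(t)=\inf_{0<a\le2}\sqrt a\,R(\theta t\sqrt a).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. The range $t\le t_2$.} By \eqref{eq:beta}, we have $R=\infty$ on $(0,4)$ and $0\le R\le4\log(1/p)$ on $[4,\infty)$. This gives \eqref{eq:Ja}, on substituting $u=\theta t\sqrt a$. Being convex and lower semicontinuous, $R$ is continuous on $[4,\infty)$.

Since $\P(D(o,x)<\infty)\ge\theta^2$, the estimate \eqref{eq:gm} gives $\beta_s\le s\mu$. Hence $R(\xi)=0$. The same estimate gives $\beta_s\ge\min\{(1-\de)s\mu,c|\cdot|\}$, which equals $(1-\de)s\mu$ for small $s$. Hence $R(u)>0$ for $u<\xi$. It now follows from \eqref{eq:J} that $J$ is continuous and strictly decreasing on $[t_1,t_2]$, with $J(t_2)=0$ and $J(t_1)=\sqrt2R(4)$.

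To compute $R(4)$, put $b=s+\log(1/p)$. Summing over paths,
\[
\sum_xe^{x\cdot y}\,\E e^{-sD(o,x)}\le\sum_{k\ge0}e^{-bk}(2\cosh y_1+2\cosh y_2)^k.
\]
Whenever the right side is finite, $y\in W_{\beta_s}$. Given $\e>0$, for a suitable $C_\e$ and all large $s$, this is the case when one coordinate of $y$ is at most $b-\e$ and the other is at most $b-C_\e$ in modulus. Thus $|W_{\beta_s}|\ge4(b-\e)^2-4C_\e^2$, and $\Iso_{\beta_s}\ge4(b-\e)-o(1)$ as $s\to\infty$. Therefore $R(4)=4\log(1/p)$.

\textbf{Step 2. The range $t>t_2$.} Here $J$ is nondecreasing and left-continuous by definition. A grid that cuts $Q$ into $k^2$ equal squares has $\Ht\le Ck$ and $h\ge\xi k/(2\theta)$. Hence $J(t)\le Ct$.

Let $W\subseteq Q$ be the dilate of $W_\mu$ of area $2$, and suppose that $h(K)\ge t>t_2$. Place a copy of $W/k$ in each of the $k^2$ squares. The set $K$ must meet the concentric copy of $r\,\partial W/k$ for every $r\in(kt_2/t,1)$, since this curve has $q=kt_2/r<t$. The gauge function of $W/k$ is $Ck$-Lipschitz, so summing over the squares gives $\Ht(K)\ge ck(1-kt_2/t)$. Taking $k=\max\{1,\lfloor t/(2t_2)\rfloor\}$ yields $J(t)\ge c(t-t_2)$. Lower semicontinuity on $[0,\infty]$ follows.

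\textbf{Step 3. The jump.} If $\mu(1,1)>\mu(1,0)$, then $W\subseteq wQ$ for some $w<1$, by \eqref{eq:fit}. Let $h(K)>t_2$, and take $r<1$ close to $1$. Then $K$ meets $y+r\,\partial W$ for every $y\in(1-w)Q$, so $(1-w)Q\subseteq K-r\,\partial W$. The Minkowski sum of a segment and a curve has area at most the product of their lengths. Hence
\[
4(1-w)^2\le C\,\Ht(K)\len(\partial W),
\]
and $G$ is bounded away from zero on $(t_2,\infty)$.

Finally, $y\mapsto\mu(1,y)$ is even and convex. So either $\mu(1,1)>\mu(1,0)$, or this function is constant on $[-1,1]$. Above the oriented percolation threshold, $\mu=|\cdot|_1$ on an open cone around the diagonal \cite[Section 6]{gm04}, which rules out the second case.
\end{proof}

\section{Upper tail large deviations}\label{sec:up}

Both bounds rely on the following deterministic construction of a circuit. In its statement and proof, distances and diameters are taken in the sup-norm.

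\begin{proposition}[From polygons to open circuits]\label{prop:circuit}
Let $\la\subset Q$ be a generic polygonal loop with $N$ sides and $|\odd\la|<2$. Fix $M\ge1$, $s>0$ and $\de\in(0,1/2)$. Suppose that
\begin{itemize}
\item[(i)] $S_n\le Mn$, and at most $n^{3/2}$ vertices of $B(n)$ are not $\de$-regular;
\item[(ii)] every crack that comes within $3sn$ of $n\la$ has diameter at most $\de sn$.
\end{itemize}
Then there is an admissible open circuit $\g$ within distance $3sn$ of $n\la$ such that
\[
\frac{n|\g|}{|\intt\g|}\le\frac{(1+\de)(\len_\mu\la+CNs)+CM\de}{|\odd\la|-Cs(\len\la+s)}+o(1),
\]
provided that the denominator is positive. Here $C$ depends only on $p$, and the term $o(1)$ is uniform in the configuration.
\end{proposition}

We postpone the proof to Section \ref{sec:circuit}.

\subsection{Lower bound on the upper tail}

\begin{proposition}\label{prop:plant}
For every $K\in\mc K$ and $\e>0$,
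\[
\liminf_{n\to\infty}\frac1n\log\P(|Y_n-h(K)|<\e)\ge-\Ht(K).
\]
\end{proposition}

\begin{proof}
Fix a polygon $\la_0$ as in the definition of $h(K)$, with $q(\la_0)<h(K)+\e/2$. Let $d>0$ be smaller than its distance from $K$. Take $b>1$ close to $1$, and then $\de>0$ small compared with $b-1$. Apply Lemma \ref{lem:push} to $bK$ with parameter $\de$, obtaining $\Sigma$, $F$ and $\eta$. We may assume that $\Sigma$ is at distance at least $d/2$ from $\la_0$. Constants below may depend on $h(K)$, but not on $b$ or $\de$.

\textbf{Step 1. Planting the obstacle.} Subdivide each segment of $n\Sigma$ into pieces of length between $\ell$ and $2\ell$, and round all endpoints to the dual lattice. Let $A_n$ be the event that the two ends of every piece are joined by a closed dual path of length at most $C\ell$. By \eqref{eq:tau} and the exponential decay of cluster sizes, for large $C$ a piece with ends $x,y$ succeeds with probability at least $e^{-\tau(y-x)-o(\ell)}$. By FKG,
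\[
\P(A_n)\ge\exp\big(-n(b\Ht(K)+\de)-o(n)\big).
\]
On $A_n$, every open circuit, rescaled by $1/n$, avoids an $\eta$-copy of $\Sigma$.

\textbf{Step 2. No circuit is too short.} Let $A_n'$ be the event that $\mu(y-x)\le(1+\de)\ell$ whenever $x\in B(n)$ and $D(x,y)\le\ell$. It is decreasing, and $\P(A_n')\to1$ by \eqref{eq:gm}.

On $A_n\cap A_n'$, let $\g$ be an admissible open circuit with $n|\g|\le\theta h(K)|\intt\g|$. By (F3), the loop $\la=\g/n$ has length at most $C$, and its area and diameter are at least $c$. Let $\la'$ be given by Lemma \ref{lem:push}. Let $\la''$ be the polygonal loop through the points of $\la'$ that correspond to every $\ell$-th vertex of $\g$. Its sides have length $o(1)$, so it avoids $bK$. It is within uniform distance $2\de$ of $\la$. By the definition of $A_n'$, the bound on $\len(\la'-\la)$, and (F1),
\[
\len_\mu\la''\le|\g|/n+C\de,\qquad\big||\odd\la''|-|\intt\g|/n^2\big|\le C\de.
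\]
Since $\de$ is small compared with $b-1$, the loop $\la''/b$ lies in $Q^\circ\setminus K$ and has odd area less than $2$. By \eqref{eq:loops}, $h(K)\le b\,q(\la'')$. Thus, on $A_n\cap A_n'$,
\[
Y_n\ge h(K)/b-C\de>h(K)-\e.
\]

\textbf{Step 3. Some circuit is short enough.} Let $A_n''$ be the event that an admissible open circuit $\g$ within distance $dn/4$ of $n\la_0$ satisfies $n|\g|<\theta(h(K)+\e)|\intt\g|$. Apply Proposition \ref{prop:circuit} to $\la_0$, with $M=1$ and the other two parameters small. By Lemmas \ref{lem:ST} and \ref{lem:regular}, $\P(A_n'')\to1$.

The events $A_n$ and $A_n''$ depend on disjoint sets of edges, and $A_n,A_n'$ are both decreasing. Hence
\[
\P(A_n\cap A_n'\cap A_n'')\ge\P(A_n)\big(\P(A_n')+\P(A_n'')-1\big)=(1-o(1))\P(A_n).
\]
We conclude by letting $\de\downarrow0$ and then $b\downarrow1$.
\end{proof}

Now let $t>t_2$ and $\e>0$. Choose $t''<t'$ in $(\max\{t_2,t-\e/2\},t)$. There is $K\in\mc K$ with $h(K)\ge t'$ and $\Ht(K)$ arbitrarily close to $G(t')\le J(t)$. By Lemma \ref{lem:ivt}, we can lower $h(K)$ to exactly $t''$ at an arbitrarily small extra cost. Proposition \ref{prop:plant} then gives
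\begin{equation}\label{eq:uplow}
\liminf_{n\to\infty}\frac1n\log\P(|Y_n-t|<\e)\ge-J(t).
\end{equation}

\subsection{Upper bound on the upper tail}

\begin{proposition}\label{prop:upup}
For every $t\in(t_2,\infty)$, we have $\displaystyle\limsup_{n\to\infty}\frac1n\log\P(Y_n\ge t)\le-J(t)$.
\end{proposition}

\begin{proof}
Fix $t'\in(t_2,t)$ and $0<a<G(t')$. Take $M\ge1$ such that $\P(S_n>Mn)\le e^{-an}$. Constants below may depend on $t,t',a,M$, and $\e>0$ is small in terms of these. We claim that, for large $n$,
\begin{equation}\label{eq:claim}
\text{if }Y_n\ge t,\ S_n\le Mn,\text{ and at most $n^{3/2}$ vertices of $B(n)$ are not $\e$-regular, then }T_n\ge an.
\end{equation}
By Lemmas \ref{lem:ST} and \ref{lem:regular}, this gives $\P(Y_n\ge t)\le e^{-an+o(n)}$, which suffices. Suppose that \eqref{eq:claim} fails for a sequence of configurations with $n\to\infty$.

\textbf{Step 1. Limits of the cracks.} List the large cracks as $\Gamma_n^1,\Gamma_n^2,\dots$ in order of decreasing diameter, and pad the list with single points. Along a subsequence, each $\Gamma_n^j/n$ converges in the Hausdorff metric to a compact connected set $K^j$. The diameters $d_j$ of these sets are nonincreasing, and $\sum_jd_j\le M$.

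The rescaled skeletons are connected and have the same limits. Go\l\k{a}b's theorem states that, in any complete metric space, one-dimensional Hausdorff measure is lower semicontinuous under Hausdorff convergence of compact connected sets \cite[Theorem 4.4.17]{at}. Since $T_n<an$, it gives $\sum_j\Ht(K^j)\le a$.

\textbf{Step 2. A cheap polygonal obstacle.} Choose $j_0$ with $\sum_{j>j_0}d_j\le\e^3$. Apply Lemma \ref{lem:push} to $\bigcup_{j\le j_0}K^j$ with parameter $\e$, obtaining $\Sigma$, $F$ and $\eta$. Let $j_1\ge j_0$ be minimal with $d_{j_1+1}<\e^2\eta$.

For $j_0<j\le j_1$, the $\eta$-neighbourhood of $K^j$ lies in a disc of radius $d_j+\eta\le2\e^{-2}d_j$. The maps $\mathrm{id}\pm F$ are bijections with $2$-Lipschitz inverses. So the two preimages of this disc under them lie in two squares of side $8\e^{-2}d_j$. All these squares together have perimeter at most $C\e$. Let $K'\in\mc K$ be the union of their boundaries and $\Sigma$. Then $\Ht(K')\le a+C\e$.

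\textbf{Step 3. A polygon that avoids the cracks.} Put $b=1+\sqrt\e$. For small $\e$ we have $\Ht(bK')<G(t')$, so $h(bK')<t'$. After rescaling, we obtain a Jordan polygon $\la\subset b^{-1}Q\setminus K'$ with
\[
|\intt\la|<2b^{-2},\qquad q(\la)<bt'.
\]
By (F3), its length is at most $C$, and its area and diameter are at least $c$. In particular it lies outside all the squares of Step 2. The loop $\la'$ given by Lemma \ref{lem:push} is therefore at distance at least $\eta$ from every $K^j$ with $j\le j_1$.

Inscribe in $\la'$ a polygonal loop with $N\le C/\eta$ sides, within uniform distance $\eta/4$ of $\la'$, and perturb it to a generic loop $\la''$. Then $\la''$ lies in $Q$ and is at distance at least $\eta/2$ from the sets $K^j$, $j\le j_1$. By (F1),
\[
c\le|\odd\la''|\le2b^{-2}+C\e<2,\qquad q(\la'')\le bt'+C\e.
\]

\textbf{Step 4. An open circuit.} Apply Proposition \ref{prop:circuit} to $\la''$ with $\de=\e$ and $s=\e\eta$. For large $n$, the cracks $\Gamma_n^j$ with $j\le j_1$ stay farther than $3sn$ from $n\la''$. All other cracks have diameter at most $\e^2\eta n=\de sn$. Thus (i) and (ii) hold. Since $Ns\le C\e$, we obtain
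\[
Y_n\le bt'+C\e+o(1).
\]
The right side is less than $t$ when $\e$ is small and $n$ is large. This contradiction proves \eqref{eq:claim}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:circuit}}\label{sec:circuit}
In this proof, the terms $O(\cdot)$ and $o(\cdot)$ may depend on $\la,s,\de,M$. We make a construction for each $r\in[s,2s]$ and then choose $r$.

\textbf{Step 1. Lattice walks.} Split $\partial E_r$ into Jordan polygons, by Lemma \ref{lem:erode} and (F2). They have $O(1)$ sides in total. Dilate them by $n$. Cut each side into steps of sup-length $\ell$ and at most one shorter step, and round the endpoints to $\Z^2$. Call a step from $x$ to $y$ \emph{exceptional} if it is one of the shorter steps or if $x$ is not $\de$-regular. Let $b_r$ be the number of exceptional steps.

For a non-exceptional step, join $[x]$ to $[y]$ by an open geodesic. For an exceptional step, join them by any shortest lattice path. We obtain closed lattice walks within uniform distance $C\ell$ of the dilated polygons. Their total length is at most
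\[
(1+\de)\,n\len_\mu(\partial E_r)+o(n)+C\ell b_r.
\]
Let $A$ be the union of the unit faces around which the total winding number of the walks is odd. Every edge of $\partial A$ belongs to a walk. By (F1), $A$ agrees with $nE_r$ outside the $C\ell$-neighbourhood of $n\,\partial E_r$.

\textbf{Step 2. Detours.} Identify faces with dual vertices. Let $A'$ be obtained from $A$ by adding every crack that contains the dual of a closed edge of $\partial A$. By (ii), $A'\subseteq n\odd\la$, and $\partial A'$ lies within $3sn$ of $n\la$.

Every edge of $\partial A'$ is open. Indeed, consider a closed edge between a face $f\in A'$ and a face $f'\notin A'$. If $f$ lies in an added crack, then so does $f'$. Otherwise $f\in A$ and the edge belongs to $\partial A$, so both faces lie in an added crack. Either case contradicts $f'\notin A'$.

The length of $\partial A'$ exceeds that of $\partial A$ by at most four times the number of vertices in added cracks. Closed edges of $\partial A$ occur only in exceptional steps. Hence the added cracks that are not large have at most $C\ell^2b_r$ vertices in total.

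\textbf{Step 3. Choice of $r$.} An irregular vertex can start a step only if its distance from $n\la$ is within $1$ of $rn$, and it starts $O(1)$ steps. By (i), the average of $b_r$ over $r\in[s,2s]$ is $O(\sqrt n)$.

A large crack can be added only if it comes within $C\ell$ of the level set $\{\dist(\cdot,n\la)=rn\}$. By (ii), this confines $r$ to an interval of length $\de s+o(1)$. So the average number of vertices in added large cracks is at most $(\de+o(1))Mn$.

Consequently, for some $r$,
\begin{align*}
\len(\partial A')&\le n\big[(1+\de)(\len_\mu\la+CNs)+4M\de+o(1)\big],\\
|A'|&\ge n^2\big[|\odd\la|-Cs(\len\la+s)-o(1)\big].
\end{align*}
Split $\partial A'$ into open circuits as in (F2). One of them satisfies $|\g|/|\intt\g|\le\len(\partial A')/|A'|$. By the last claim of Lemma \ref{lem:erode}, its interior lies in $n\odd\la$. Hence $|\vol\g|\le n^2|\odd\la|+O(n)$, and $\g$ is admissible. \qed

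\section{Lower tail large deviations}\label{sec:low}

\subsection{Lower bound on the lower tail}

\begin{proposition}\label{prop:lowlow}
For $t\in[t_1,t_2]$ and $\e>0$, we have $\displaystyle\liminf_{n\to\infty}\frac1n\log\P(Y_n\le t+\e)\ge-J(t)$.
\end{proposition}

\begin{proof}
Let $u$ attain the minimum in \eqref{eq:J}. Take $a<(u/\theta t)^2\le2$ so close to $(u/\theta t)^2$ that $u/(\theta\sqrt a)<t+\e$. Note that $\sqrt aR(u)\le J(t)$. Let $\de>0$ be small.

\textbf{Step 1. One shape for all $s$.} Let $\mc W$ be the family of convex bodies in $Q/\sqrt2$ of area at least $1$. It is compact in the Hausdorff metric. By the Brunn--Minkowski inequality, it is convex under Minkowski addition. The function
\[
(W,s)\mapsto\len_{\beta_s}(\partial W)-su
\]
is continuous and affine in $W$, and continuous and concave in $s>0$. By \eqref{eq:fit}, its minimum over $\mc W$ is $\Iso_{\beta_s}-su$. Sion's minimax theorem \cite{sion} thus gives $W\in\mc W$ with
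\[
\len_{\beta_s}(\partial W)\le R(u)+su\quad\text{for all }s>0.
\]
Choose a convex polygon $P\subseteq\sqrt a\,W\subset Q^\circ$ with rational vertices and $a-\de\le|P|\le a$. Perimeter is monotone on convex sets. Hence the side vectors $x_i$ of $P$ satisfy
\begin{equation}\label{eq:sides}
\sum_i\beta_s(x_i)\le\sqrt a\,(R(u)+su)\quad\text{for all }s>0.
\end{equation}

\textbf{Step 2. Distributing the length.} Let $g(l)=\inf\{\sum_ir(x_i,l_i):\sum_il_i\le l\}$. This function is convex, nonincreasing, and finite for $l\ge l_0:=\sum_i|x_i|_1$. By \eqref{eq:legendre},
\[
\inf_l\{g(l)+sl\}=\sum_i\beta_s(x_i).
\]
Letting $s\to\infty$ in \eqref{eq:sides} and using \eqref{eq:beta} shows that $l_0\le\sqrt a\,u$. So $l=\sqrt a\,u+\de$ is an interior point of the domain of $g$, and convex duality gives
\[
g(l)=\sup_{s>0}\Big\{\sum_i\beta_s(x_i)-sl\Big\}\le\sqrt aR(u)\le J(t).
\]
We can therefore fix numbers $l_i$ with $\sum_il_i\le l$, and an integer $k$ for which $kP$ has integer vertices, such that
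\[
\prod_i\P(D(o,kx_i)\le kl_i)\ge e^{-k(J(t)+\de)}.
\]

\textbf{Step 3. The circuit.} Put $j=\lfloor n/k\rfloor$. Along the $i$-th side of $jkP$, require $j$ consecutive translates of the event $\{D(o,kx_i)\le kl_i\}$. By FKG, all these events hold with probability at least $e^{-n(J(t)+\de)}$. They produce an open closed walk of length at most $nl$, within bounded uniform distance of $jk\,\partial P$.

By (F1) and (F2), the walk contains a circuit with $|\g|/|\intt\g|\le nl/(n^2|P|-O(n))$. This circuit lies within bounded distance of the convex set $nP$, so it is admissible. Thus
\[
Y_n\le\frac{\sqrt a\,u+\de}{\theta(a-\de)}+o(1),
\]
which is less than $t+\e$ for small $\de$. We conclude by letting $\de\downarrow0$.
\end{proof}

The range $t\le t_1$ is handled with a square circuit.

\begin{proposition}\label{prop:square}
For $t\in[t_0,t_1)$, we have $\liminf_n n^{-2}\log\P_n(n\Phi_n\le t)\ge-V(t)$. Moreover,
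\[
\liminf_{n\to\infty}\frac1n\log\P_n(n\Phi_n\le t_1)\ge-4\sqrt2\log(1/p).
\]
\end{proposition}

\begin{proof}
Let $t\in[t_0,t_1]$ and $\varrho\in[t_0/t,1]$, and put
\[
k=\min\big\{\lceil4n/(t\varrho)\rceil,\ \lfloor(2n+1)/\sqrt2\rfloor\big\}.
\]
Since $4/(t\varrho)\le\sqrt2$, we have $k\sim4n/(t\varrho)$ and $k+1\ge4n/(t\varrho)+1/2$. It follows that $\varrho k^2-1\ge4n(k-1)/t$ for large $n$.

Fix a square of $k\times k$ vertices in $B(n)$. Its boundary is an admissible circuit of length $4(k-1)$. If this circuit is open, $N_k\ge\varrho k^2-1$, and $\mc G_n$ holds, then $n\Phi_n\le t$. These three events are increasing. By FKG and \eqref{eq:G},
\begin{equation}\label{eq:square}
\P_n(n\Phi_n\le t)\ge(1-o(1))\,p^{4k}\,\P(N_k\ge\varrho k^2-1).
\end{equation}

For $t=t_1$, take $\varrho=\theta$. Since $\E N_k\ge\theta k^2$ and $N_k\le k^2$, the last probability is at least $k^{-2}$. As $k\sim\sqrt2n$, the second claim follows.

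For $t<t_1$, tile the square by $\lfloor k/m\rfloor^2$ blocks of $m\times m$ vertices and a leftover strip. Call a vertex \emph{inner} if it lies in a block but not on the boundary of that block. Require every edge of the square between two non-inner vertices to be open. There are at most $Ck^2/m+Ckm$ such edges, and they join all non-inner vertices to the boundary of the square.

If in addition the independent copies of $N_m$ in the blocks have average at least $\varrho m^2$, then $N_k\ge\varrho k^2$. By Cram\'er's theorem, this additional event has probability
\[
\exp\Big(-k^2\sup_{s\ge0}\{s\varrho-\Lambda_m(s)\}+o(k^2)\Big)\ge e^{-k^2I(\varrho)+o(k^2)}.
\]
Combine the two requirements by FKG, insert the result into \eqref{eq:square}, and let $m\to\infty$. This gives the lower bound $-16I(\varrho)/(t\varrho)^2$, and we optimize over $\varrho$.
\end{proof}

\subsection{Upper bound on the lower tail}

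\begin{proposition}\label{prop:lowup}
For $0<t\le t_2$, we have $\displaystyle\limsup_{n\to\infty}\frac1n\log\P(Y_n\le t)\le-J(t)$.
\end{proposition}

\begin{proof}
Let $\g$ be an admissible open circuit with $n|\g|\le\theta t|\intt\g|$. Then $|\g|\le Cn$ and $|\intt\g|\ge cn^2$. Record its length and the polygonal loop $\la$ through every $\ell$-th vertex. There are $e^{o(n)}$ possible records.

Write $|\odd\la|=an^2$. By (F1), $|\intt\g|=an^2+O(n\ell)$. The arcs of $\g$ between recorded vertices are edge-disjoint open paths of known lengths. By BK, Markov's inequality, \eqref{eq:beta} and (F3), for each $s>0$ a given record occurs with probability at most
\[
\exp\big(s|\g|-\len_{\beta_s}\la\big)\le\exp\big(-n\sqrt a\,(\Iso_{\beta_s}-s\theta t\sqrt a)+O(s\ell)\big).
\]
Take a subsequence realizing the limsup along which the value of $a$ for the most likely record converges, say to $a_*\in(0,2]$. Optimizing over $s$ bounds the limsup by $-\sqrt{a_*}R(\theta t\sqrt{a_*})$. We conclude by \eqref{eq:Ja}.
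\end{proof}

\begin{proposition}\label{prop:volume}
For $t\in[t_0,t_1)$, we have $0<V(t)<\infty$ and $\limsup_n n^{-2}\log\P_n(n\Phi_n\le t)\le-V(t)$.
\end{proposition}

\begin{proof}
The function $I$ is lower semicontinuous. It is finite on $[0,1]$, because $\Lambda_m(s)\ge s-2\log(1/p)$. It is positive on $(\theta,1]$, because $\Lambda_m'(0)=m^{-2}\E N_m\to\theta$. Since $t_0/t>\theta$, we get $0<V(t)<\infty$.

If $n\Phi_n\le t$, then some admissible circuit satisfies $|\Cn\cap\vol\g|\ge n|\g|/t$. Put $|\vol\g|=an^2$. By \eqref{eq:diso},
\[
|\g|\le Cn,\qquad16/t^2-o(1)\le a\le2+o(1).
\]
There are only $e^{O(n)}$ such circuits, so it suffices to treat a fixed one.

Tile $\Z^2$ by blocks of $m\times m$ vertices. Every vertex of $\Cn$ in a block is joined to the boundary of that block. Hence $|\Cn\cap\vol\g|$ is at most $m^2|\g|$ plus a sum of at most $an^2/m^2$ independent copies of $N_m$. By Markov's inequality and \eqref{eq:diso}, for $s\ge0$,
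\[
\P\big(\mc E_n,\ |\Cn\cap\vol\g|\ge n|\g|/t\big)\le\exp\big(-an^2(s\varrho-\Lambda_m(s))+O(n)\big),\qquad\varrho=\frac4{t\sqrt a}.
\]
As before, pass to a subsequence along which the value of $a$ for the most likely circuit converges, and then optimize over $s$ and $m$. The resulting bound is $-aI(\varrho)=-16I(\varrho)/(t\varrho)^2$ for some $\varrho\in[t_0/t,1]$, and this is at most $-V(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}
The function $J$ is monotone on each side of $t_2$ and tends to infinity as $t\to\infty$. So Propositions \ref{prop:upup} and \ref{prop:lowup} give the large deviation upper bound for $Y_n$ on all closed sets.

The local lower bound at $t>t_2$ is \eqref{eq:uplow}. For $t\in[t_1,t_2]$, write
\[
\P(|Y_n-t|\le\e)\ge\P(Y_n\le t+\e)-\P(Y_n\le t-\e).
\]
Since $J(t-\e)>J(t)$, Propositions \ref{prop:lowlow} and \ref{prop:lowup} give the local lower bound here too. Thus $Y_n$ satisfies the large deviation principle, and part 1 follows from Proposition \ref{prop:transfer}.

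Part 2 follows from Propositions \ref{prop:square} and \ref{prop:volume}. Parts 3--5 follow from part 1 and Lemma \ref{lem:J}, except for the lower bound at $t=t_1$, which is in Proposition \ref{prop:square}. \qed

\section{Appendix}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:repair}}
We use the ball-packing argument known from approximation algorithms for Steiner trees \cite{gw}.

First, suppose that $B(n)$ is split into two connected sets, each with more than $L$ vertices. We claim that at least $\sqrt L$ edges run between them. If there were fewer, then fewer than $\sqrt L$ rows and columns would contain such an edge. All remaining rows and columns would lie in the same set, leaving fewer than $L$ vertices for the other. This proves the claim. The duals of these edges form a path or a cycle. So if the edges are all closed, their duals lie in a large crack. Note also that the large cracks have at most $2S_n$ edges in total.

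Now suppose that there are $k\ge2$ big clusters $U_1,\dots,U_k$. Define the distance between two vertices as the least number of closed edges on a path joining them in $B(n)$. Let $d\ge1$ be the least distance between two big clusters. For integers $0\le j<d/2$, let $U_{i,j}$ be the set of vertices within distance $j$ of $U_i$. It is connected, it misses the other big clusters, and its boundary edges are closed.

Take a component of $B(n)\setminus U_{i,j}$ that contains a big cluster. This component and its complement form a splitting as above. Hence at least $\sqrt L$ boundary edges of $U_{i,j}$ have their duals in large cracks. The inner endpoint of a boundary edge determines $i$, because $2j<d$. It also determines $j$, which is its distance from $U_i$. So each edge is counted at most twice, and
\[
k\cdot\frac d2\cdot\sqrt L\le4S_n.
\]

Open the $d$ closed edges of an optimal path between two closest big clusters. By optimality, this path never returns to a cluster after leaving it through a closed edge. So no new open circuit appears. The number of big clusters decreases, and $S_n$ does not increase. Repeating this step, we open at most
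\[
\sum_{k\le|B(n)|}\frac{8S_n}{k\sqrt L}\le CS_n(\log n)^{-3/2}
\]
edges in total. \qed

\subsection{Proof of Lemma \ref{lem:push}}
The splitting into flat pieces and a small remainder is in the spirit of the jump transfer construction of Francfort and Larsen \cite{fl}. Let $\alpha>0$ be small in terms of $K$ and $\e$. The terms $O(\cdot)$ may depend on $K$, and $\mc H^1$ denotes Euclidean Hausdorff measure.

\textbf{Step 1. The segments.} A compact connected set of finite length is rectifiable \cite[Chapter 3]{falconer}. Thus, at $\mc H^1$-almost every $x\in K$, there is an approximate tangent line with a unit direction $v_x$, and
\[
\Ht(K\cap B(x,r))\sim2r\,\tau(v_x)\quad\text{as }r\downarrow0.
\]
Moreover, all of $K\cap B(x,r)$ lies within $o(r)$ of this line. Indeed, near $x$ the set $K$ coincides with the component of $x$. By connectedness, a point of $K\cap B(x,r)$ at distance $\sigma r$ from the line, with $\sigma>0$ fixed, forces length at least $\sigma r/2$ within distance $\sigma r/2$ of that point. For small $r$ this contradicts approximate tangency.

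The Vitali--Besicovitch covering theorem now gives finitely many disjoint closed discs $B_i=\bar B(x_i,r_i)$, with $x_i\in K$ and $r_i\le\alpha$, and diameters $I_i$ of these discs, such that
\begin{itemize}
\item $K\cap B_i\subseteq\{|y_i|\le\alpha r_i\}$, where $y_i$ is the signed distance from the line through $I_i$;
\item $\len_\tau(I_i)\le(1+\alpha)\Ht(K\cap B_i)$;
\item the compact set $K_0=K\setminus\bigcup_iB_i^\circ$ has $\mc H^1(K_0)<\alpha$.
\end{itemize}
Cover $K_0$ by finitely many open discs centred in $K$, with radii summing to at most $2\alpha$. Add the open discs of radius $3\sqrt\alpha\,r_i$ centred at the two ends of each $I_i$. Call all these discs $D_k$, and their radii $\rho_k$. Then $\sum_k\rho_k=O(\sqrt\alpha)$.

Let $\Sigma$ consist of the segments $I_i$ and the sides of the squares of side $4\rho_k$ concentric with the $D_k$. For small $\alpha$ it has the required location and length.

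\textbf{Step 2. The map $F$.} Let $\nu_i=\nabla y_i$. For $z\in B_i$, put
\[
F(z)=\min\{4\alpha r_i,\ 4\sqrt\alpha\,(r_i-|z-x_i|)\}\,\nu_i,
\]
and put $F=0$ elsewhere. Then $F$ is $4\sqrt\alpha$-Lipschitz, $|F|\le4\alpha^2$, and $\mathrm{id}\pm F$ maps each $B_i$ into itself. With $\mathsf D=\bigcup_kD_k$, define
\[
Z_0=\R^2\setminus\Big(\mathsf D\cup\bigcup_iB_i^\circ\Big),\qquad Z_i^\pm=\{z\pm F(z):z\in B_i\setminus\mathsf D,\ \pm y_i(z)\ge-\alpha r_i\}.
\]
These sets are closed, and we claim that they miss $K$. For $Z_0$ this holds because $K_0\subseteq\mathsf D$. Consider a point $z$ as in the definition of $Z_i^\pm$. If $\pm y_i(z)>\alpha r_i$, then the same is true of $z\pm F(z)$. Otherwise $|y_i(z)|\le\alpha r_i$. Since $z$ avoids the discs at the ends of $I_i$, we then have $|z-x_i|\le(1-\sqrt\alpha)r_i$. Hence $|F(z)|=4\alpha r_i$, and $\pm y_i(z\pm F(z))\ge3\alpha r_i$. In both cases $z\pm F(z)$ lies in $B_i$ but outside the strip that contains $K\cap B_i$.

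Choose $\eta>0$ smaller than $\e$, than every $\alpha r_i$ and $\rho_k/2$, and than the distances from $K$ to $Z_0$ and to the sets $Z_i^\pm$.

\textbf{Step 3. The loop $\la'$.} Let $\la$ have diameter at least $\e$ and avoid an $\eta$-copy of $\Sigma$. The copy of the $k$-th square is a loop of diameter $O(\sqrt\alpha)<\e$ that winds once around $D_k$. Hence $\la$ avoids $\mathsf D$.

Join the ends of the copy of $I_i$ to the ends of $I_i$ by segments, and continue to infinity in both directions along the line through $I_i$. This gives an infinite polygonal path $\Pi_i$ in the strip $\{|y_i|\le\eta\}$, which $\la\cap B_i$ avoids. The parity of crossings with $\Pi_i$ defines a locally constant function $\sigma_i:\R^2\setminus\Pi_i\to\{\pm1\}$ that equals the sign of $y_i$ outside this strip. Set
\[
\la'(u)=\la(u)+\sigma_i(\la(u))F(\la(u))\quad\text{if }\la(u)\in B_i,
\]
and set $\la'(u)=\la(u)$ otherwise. The sign is constant during each visit to $B_i$, and $F$ vanishes on $\partial B_i$. So $\la'$ is a loop, and
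\[
\len(\la'-\la)=\len(F\circ\la)\le4\sqrt\alpha\len(\la).
\]
Finally, $\sigma_i(z)=\pm1$ implies $\pm y_i(z)\ge-\eta\ge-\alpha r_i$. Hence $\la'$ lies in the union of $Z_0$ and the sets $Z_i^\pm$, and so at distance at least $\eta$ from $K$. \qed

\subsection{Proof of Lemma \ref{lem:ivt}}
We start with an observation. Let $E$ be the interior of a Jordan polygon $\la$, and let $S$ be a closed square whose interior meets the exterior of $\la$. The union of $S^\circ$ and this exterior is connected and unbounded. So every Jordan polygon in $\partial(E\setminus S)$ has its interior in $E\setminus S$. By (F2), if $\partial(E\setminus S)\subset Q^\circ\setminus K$ and $0<|E\setminus S|<2$, then
\begin{equation}\label{eq:cut}
h(K)\le\frac{\len_\mu\la+\len_\mu(\partial S)}{\theta\,|E\setminus S|}.
\end{equation}

The \emph{filling} of a component of $K$ is its union with the bounded components of its complement. Rescaling polygons shows that $h(bK)\ge h(K)/b$ for $b>1$. Replace $K$ by $bK\cap Q$, with $b$ close to $1$. This keeps $h(K)>t$ and raises $\Ht(K)$ by at most $\e$. Call a component \emph{free} if it misses $\partial Q$. By avoiding finitely many values of $b$, we ensure that
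\begin{equation}\label{eq:generic}
\text{no union of fillings of free components has area exactly }2.
\end{equation}

We shall construct sets $K_u\in\mc K$, $0\le u\le1$, with $K_0=K$, $K_1\subseteq\partial Q$ and $\Ht(K_u)\le\Ht(K)$, such that $K_u\cup\partial Q$ is Hausdorff continuous in $u$ and
\begin{equation}\label{eq:right}
\liminf_{v\downarrow u}h(K_v)\ge h(K_u)\quad\text{for all }u<1.
\end{equation}
This suffices. A polygon in $Q^\circ$ that avoids $K_u$ also avoids $K_v$ for $v$ near $u$, so $u\mapsto h(K_u)$ is upper semicontinuous. Moreover $h(K_1)=t_2\le t$. Hence $h(K_u)=t$ at $u=\sup\{v:h(K_v)\ge t\}$.

\textbf{Step 1. Attaching the free components.} Translate the union of the free components to the right, until it first touches $\partial Q$ or the rest of $K$. At least one component then ceases to be free, and \eqref{eq:generic} is preserved. Repeat until there are no free components.

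Suppose that \eqref{eq:right} fails at some time $u$ of this stage. For $v>u$ close to $u$, there is a piecewise linear homeomorphism of $Q$ that maps $K_u$ to $K_v$, with bi-Lipschitz constant tending to $1$ as $v\downarrow u$. It has the form $x\mapsto x+c(v-u)\chi(x)(1,0)$, where $\chi$ equals $1$ on the moving components and vanishes on the others and on $\partial Q$. Pulling back, we obtain $\de>0$ and Jordan polygons $\la_j\subset Q^\circ\setminus K_u$, with interiors $E_j$, such that
\[
q(\la_j)\le h(K_u)-\de,\qquad|E_j|\le2+o(1).
\]
By the definition of $h(K_u)$ we must have $|E_j|\ge2$, so $|E_j|\to2$.

The set $K_u\cap E_j$ consists of free components. Along a subsequence, the union $H\subset E_j$ of their fillings does not depend on $j$. Then $|H|<2$ by \eqref{eq:generic}. The perimeters of the $E_j$ are bounded, so we may also assume that $E_j$ converges in $L^1$ to a set $E$ of area $2$.

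The open set $\R^2\setminus H$ is connected, and both $E$ and its complement have positive measure in it. Hence there is a point $z\notin H$ such that both have positive measure in every neighbourhood of $z$. Let $S$ be a small closed square centred at $z$ and disjoint from $H$. For large $j$, the set $S^\circ$ meets the exterior of $\la_j$, and $|E_j\setminus S|<2$. The boundary of $E_j\setminus S$ lies in $\la_j\cup(E_j\cap\partial S)$, so it avoids $K_u$. Now \eqref{eq:cut} gives $h(K_u)\le h(K_u)-\de+C\diam S$, which is false for small $S$.

\textbf{Step 2. Erasing.} The set $K\cup\partial Q$ is now a finite connected plane graph. We erase its edges outside $\partial Q$ one at a time, keeping it compact and connected. While some such edge lies on a cycle, erase it by removing a growing open subsegment that starts at one of its ends. When there is no such edge, erase a leaf edge, starting from the leaf.

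For $v>u$ close to $u$, there is a square $S$ of side $O(v-u)$ whose interior contains $K_u\setminus K_v$ and a point of $K_v\cup\partial Q$. Let $\la$ be a polygon as in the definition of $h(K_v)$, with $q(\la)\le h(K_u)$, and let $E$ be its interior. By (F3), $|E|\ge c$. By connectedness, $K_v\cup\partial Q$ lies in the exterior of $\la$. Hence $S^\circ$ meets this exterior, and $\partial(E\setminus S)$ avoids $K_u$. By \eqref{eq:cut}, $h(K_u)\le q(\la)+O(v-u)$. This proves \eqref{eq:right} and completes the proof. \qed

\end{document}
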